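\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{A note on the spherical cylinder}
\centerline{and Dirichlet's constant in dimension four}
\end{Large}
\vskip+1cm

{\bf 1. Dirichlet's constant and the cylinder problem.}
\vskip+0.3cm

Let $|\pmb{y}|$ be the Euclidean norm of $\pmb{y}\in\mathbb{R}^n$ and let $\langle\cdot,\cdot\rangle$ be the inner product. With a vector $\pmb{\theta}\in\mathbb{R}^n$ we associate the functions
$$
\psi_{\pmb{\theta}}(t)=\min_{q\in\mathbb{Z}:\,1\le q\le t}\,\,\min_{\pmb{p}\in\mathbb{Z}^n}|q\pmb{\theta}-\pmb{p}|,
\qquad
\psi^*_{\pmb{\theta}}(t)=\min_{\pmb{m}\in\mathbb{Z}^n:\,0<|\pmb{m}|\le t}\,\,\min_{p\in\mathbb{Z}}|\langle\pmb{m},\pmb{\theta}\rangle+p|
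$$
and the numbers
$$
d(\pmb{\theta})=\limsup_{t\to\infty}t\,\psi_{\pmb{\theta}}(t)^n,
\qquad
d^*(\pmb{\theta})=\limsup_{t\to\infty}t^n\psi^*_{\pmb{\theta}}(t).
$$
The sets of values of $d$ and $d^*$ are the {\it Dirichlet spectra} $\mathbb{D}_n$ and $\mathbb{D}_n^*$. Their largest points are the best constants in the Euclidean forms of Dirichlet's theorem.

A lattice is {\it admissible} for an open set if the set contains no non-zero point of the lattice. The infimum $\Delta(\cdot)$ of the determinants of admissible lattices is the {\it critical determinant} of the set, and the admissible lattices which attain it are {\it critical}. We deal with the ball and the cylinder
$$
B_n=\{\pmb{y}\in\mathbb{R}^n:\,|\pmb{y}|<1\},
\qquad
\Pi_n=\{\pmb{z}=(x,\pmb{y})\in\mathbb{R}^{n+1}:\,|x|<1,\ |\pmb{y}|<1\}.
$$
Akhunzhanov and Shatskov \cite{AS} proved that $\mathbb{D}_2=[0,2/\sqrt3]$. For general $n$ the following statement is a special case of a theorem by Agin and Weiss (see Theorem 1 and Section 3 of \cite{AW}).

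\vskip+0.3cm
{\bf Proposition 1.} {\it For every $n\ge2$ one has
$\mathbb{D}_n=\mathbb{D}_n^*=\left[0,\,1/\Delta(\Pi_n)\right]$.}
\vskip+0.3cm

So it remains to find $\Delta(\Pi_n)$. If $L$ is admissible for $B_n$ then $\mathbb{Z}\times L$ is admissible for $\Pi_n$, whence $\Delta(\Pi_n)\le\Delta(B_n)$. An old problem of the geometry of numbers asks whether
\begin{equation}\label{problem}
\Delta(\Pi_n)=\Delta(B_n).
\end{equation}
Mahler \cite{M} proved (\ref{problem}) for $n=2$ in 1946. Chalk and Rogers \cite{CR} and Yeh \cite{Y} extended his theorem to all symmetric convex bases in the plane; the critical lattices of such cylinders are studied by Kleinbock and Rao \cite{KR}. For non-convex bases the analogue of (\ref{problem}) may fail \cite{DR}. The case $n=3$ of (\ref{problem}) was settled by Woods \cite{W1} in 1958. To our knowledge the only other established cases with $n\ge2$ are $n=8$ and $n=24$, which come from the solution of the sphere packing problem.

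In the present note we solve the problem for $n=4$.

\vskip+0.3cm
{\bf 2. Packings of balls.}
\vskip+0.3cm

Suppose that $\Gamma$ is admissible for $\Pi_n$. The translates of $\frac12\Pi_n$ by $\Gamma$ do not overlap, and each hyperplane $\{x={\rm const}\}$ cuts them in a packing of equal balls. Therefore
\begin{equation}\label{slice}
\det\Gamma\ge\frac{{\rm vol}\,B_n}{2^n\,\delta_n},
\end{equation}
where $\delta_n\le1$ is the greatest density of a packing of equal balls in $\mathbb{R}^n$. Thus (\ref{problem}) holds whenever $\delta_n$ is attained by a lattice, as it is for $n=8$ and $n=24$ \cite{V,CK}. The same is conjectured for $n=4$, but we know of no refereed proof. (This conjecture is the subject of the recent preprint \cite{BB}, which we have not verified and do not use.) The estimate $\delta_4<0.6362$ by Cohn, de Laat and Salmon \cite{CLS} leads to $\Delta(\Pi_4)>0.484$.

We need only the bound $\delta_4<0.65$ due to Rogers \cite{R} (see also \cite[Chapter 1]{CS}). Together with (\ref{slice}) and the trivial bound $\delta_n\le 1$ for $n\le3$ it gives
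\begin{equation}\label{rough}
\Delta(\Pi_n)>0.47,\qquad 1\le n\le4.
\end{equation}
The next statement belongs to Gauss ($n=3$) and to Korkine and Zolotareff \cite{KZ1,KZ2}.

\vskip+0.3cm
{\bf Proposition 2.} {\it One has
$$
\Delta(B_3)=\frac1{\sqrt2},\qquad\Delta(B_4)=\frac12,\qquad\Delta(B_5)=\frac1{\sqrt8}.
$$
Every critical lattice of $B_4$ is congruent to
$\mathfrak{D}=\mathbb{Z}^4\cup\left(\mathbb{Z}^4+\left(\frac12,\frac12,\frac12,\frac12\right)\right)$.}
\vskip+0.3cm

Let us recall some standard properties of $\mathfrak{D}$ (see \cite[Chapter 4]{CS}). The dual lattice $\mathfrak{D}^\vee$ consists of the integer vectors with even sum of coordinates and is congruent to $\sqrt2\,\mathfrak{D}$. The section of $\mathfrak{D}$ orthogonal to a primitive vector $\pmb{a}\in\mathfrak{D}^\vee$ has determinant $|\pmb{a}|/2$. Up to congruence there are just two sections of determinant $\le1$. For $|\pmb{a}|^2=2$ we get the face-centred cubic lattice $\mathfrak{F}$ with minimal distance $1$, determinant $1/\sqrt2$ and covering radius $1/\sqrt2$. For $|\pmb{a}|^2=4$ we get $\mathbb{Z}^3$, with covering radius $\sqrt3/2$. For each of these two lattices the {\it deep holes}, that is the points at maximal distance from the lattice, form a single coset.

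Woods \cite{W2} showed that a union of two translates of a lattice in $\mathbb{R}^4$ never gives a denser packing than $\mathfrak{D}$. A computer-assisted proof, which covers $\mathbb{R}^5$ as well, is due to Andreanov and Kallus \cite{AK}. We use Woods's theorem together with its case of equality.

\vskip+0.3cm
{\bf Proposition 3.} {\it Let $L$ be admissible for $B_4$ and $\det L\le1$. Suppose that ${\rm dist}(\pmb{v},L)\ge1$ for a point $\pmb{v}\in\mathbb{R}^4$. Then $\det L=1$ and $2\pmb{v}\in L$.}
\vskip+0.3cm

{\bf 3. Main results.}
\vskip+0.3cm

Put $\pmb{e}=(1,\pmb{0})$. For a lattice $\Gamma\subset\mathbb{R}\times\mathbb{R}^4$ we write $x(\Gamma)$ and $\pmb{y}(\Gamma)$ for its projections to the two factors.

\vskip+0.3cm
{\bf Theorem 1.} {\it One has
$$
\Delta(\Pi_4)=\Delta(B_4)=\frac12.
$$
A lattice $\Gamma$ is critical for $\Pi_4$ if and only if it is of one of the following two kinds:

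\noindent
1) $\Gamma\cap\mathbb{R}\pmb{e}=\mathbb{Z}\pmb{e}$ and the projection $\pmb{y}(\Gamma)$ is congruent to $\mathfrak{D}$;

\noindent
2) $x(\Gamma)=\mathbb{Z}$ and the section $\Gamma\cap\{x=0\}$ is congruent to $\mathfrak{D}$.}

\vskip+0.3cm
{\bf Theorem 2.} {\it Let $\pmb{\theta}\in\mathbb{R}^4$. Then

\noindent
1) for every $t>2$ one has
$$
\psi_{\pmb{\theta}}(t)\le\left(\frac2t\right)^{1/4},\qquad\psi^*_{\pmb{\theta}}(t)\le\frac2{t^4},
$$
and the constant $2$ is optimal, namely $\mathbb{D}_4=\mathbb{D}_4^*=[0,2]$;

\noindent
2) $d(\pmb{\theta})=2$ if and only if $d^*(\pmb{\theta})=2$.}
\vskip+0.3cm

Statement 2) means that the two Euclidean forms of Dirichlet's theorem in $\mathbb{R}^4$ are improvable for the same vectors. For the sup-norm such an equivalence was found by Davenport and Schmidt \cite{DS}.

Our proofs involve no computer calculations. We keep the lattice and the lateral surface of the cylinder fixed and tilt the two bases until they rest on as many lattice points as possible. Deformations of this type are traditional since the work of Korkine and Zolotareff. After the deformation the lattice splits into layers parallel to the bases, and the main point is to show that there are at most two layers per unit of height. For this we adapt to the cylinder an inequality which Watson \cite{Wa} used to bound the index of a sublattice generated by minimal vectors. We do not settle (\ref{problem}) for $n=5,6,7$.

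The text is arranged in the following way. Section 4 contains the deformation and the statement of Theorem 3 on the number of layers. Theorems 1 and 2 are derived from it in Section 5, and Theorem 3 itself is proved in Sections 6 and 7. In Section 8 we supply a proof of Proposition 3.

\vskip+0.3cm
{\bf 4. Tilting the bases.}
\vskip+0.3cm

Let $\Gamma$ be admissible for $\Pi_4$. Consider the set
$$
S=\{(x,\pmb{y})\in\Gamma:\,x>0,\ |\pmb{y}|<1\}
$$
and its linear span $W\subset\mathbb{R}^5$. By admissibility $x\ge1$ on $S$, and every non-zero point of $\Gamma$ with $|\pmb{y}|<1$ belongs to $S$ or to $-S$. We call $\Gamma$ {\it tight} if the points of $S$ with $x=1$ span $W$.

A linear form $\ell$ on $\mathbb{R}^5$ will be called {\it feasible} if $\ell\ge1$ on $S$. For example, $x$ is feasible. For a feasible form we put
$$
\Gamma_\ell=\{(\ell(\pmb{z}),\pmb{y}):\,\pmb{z}=(x,\pmb{y})\in\Gamma\}.
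$$

{\bf Lemma 1.} {\it The vector $\pmb{e}$ lies in the interior, relative to $W$, of the convex cone generated by $S$. If $\ell$ is feasible then $\ell(\pmb{e})>0$, the lattice $\Gamma_\ell$ is admissible for $\Pi_4$ and}
\begin{equation}\label{det}
\det\Gamma_\ell=\ell(\pmb{e})\det\Gamma.
\end{equation}

Proof. By Minkowski's theorem $S$ has points with arbitrarily small $|\pmb{y}|$. Passing to their multiples we find points $\pmb{z}=(x,\pmb{y})\in S$ with $|\pmb{y}|$ as small and $x$ as large as we please. Since $\pmb{z}/x\to\pmb{e}$, we have $\pmb{e}\in W$.

Fix a basis $\pmb{s}_1,\dots,\pmb{s}_m\in S$ of $W$ and let $O$ be the convex hull of the points $\pm\pmb{s}_i$. If $|\pmb{y}|$ is small and $x$ is large then all the points $\pmb{z}\pm\pmb{s}_i$ belong to $S$, so the cone contains $\pmb{z}+O$. Moreover $x\pmb{e}=\pmb{z}-(0,\pmb{y})$ is an interior point of $\pmb{z}+O$ in $W$. This proves the first statement, and $\ell(\pmb{e})>0$ follows from it.

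The linear map $\pmb{z}\mapsto(\ell(\pmb{z}),\pmb{y})$ has determinant $\ell(\pmb{e})$, and $|\ell|\ge1$ on $\pm S$. This gives (\ref{det}) and the admissibility.$\Box$
\vskip+0.3cm

As $\pmb{e}\in W$, the map $\pmb{z}\mapsto(\ell(\pmb{z}),\pmb{y})$ takes $W$ onto itself. It takes $S$ onto the corresponding set for $\Gamma_\ell$. So $\Gamma$ and $\Gamma_\ell$ have the same subspace $W$.

Let $\mathcal{P}$ be the set of restrictions of feasible forms to $W$. Define
$$
\kappa=\inf_{\ell\in\mathcal{P}}\ell(\pmb{e})\le1,
\qquad
\mathcal{F}=\{\ell\in\mathcal{P}:\,\ell(\pmb{e})=\kappa\}.
$$

{\bf Lemma 2.} {\it The set $\mathcal{F}$ is non-empty, convex and compact. If the restriction of a form $\ell$ to $W$ is an extreme point of $\mathcal{F}$, then $\Gamma_\ell$ is tight.}
\vskip+0.3cm

Proof. The set $\mathcal{P}$ is closed and convex. By Lemma 1 there is $\varepsilon>0$ such that all the vectors $\pmb{e}-\varepsilon\pmb{s}_i$ lie in the cone generated by $S$. So $1\le\ell(\pmb{s}_i)\le\ell(\pmb{e})/\varepsilon$ for $\ell\in\mathcal{P}$. Hence $\mathcal{P}\cap\{\ell(\pmb{e})\le1\}$ is compact, and the first statement follows.

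The set $\mathcal{F}$ is a face of $\mathcal{P}$, so its extreme point $\ell$ is extreme in $\mathcal{P}$. On $S$ we have $\ell(\pmb{z})=\ell(\pmb{e})x+O(1)$ with $\ell(\pmb{e})>0$. Consequently $|\pmb{z}|=O(\ell(\pmb{z}))$ on $S$, and only finitely many points of $S$ satisfy $\ell(\pmb{z})\le2$. Thus for some $\eta>0$ each $\pmb{z}\in S$ has either $\ell(\pmb{z})=1$ or $\ell(\pmb{z})\ge1+\eta$.

Suppose that a non-zero form $\varphi$ on $W$ vanishes at all the points of $S$ with $\ell(\pmb{z})=1$. Multiplying $\varphi$ by a small constant we may assume that $|\varphi|\le\frac{\eta}{1+\eta}\,\ell$ on $S$. Then $\ell\pm\varphi\in\mathcal{P}$, which is impossible for an extreme point.$\Box$

\vskip+0.3cm
{\bf Theorem 3.} {\it Let $\Gamma$ be a tight admissible lattice for $\Pi_4$ with $\det\Gamma\le\frac12$. Then $x(\Gamma\cap W)\subset\frac12\mathbb{Z}$.}

\vskip+0.3cm
{\bf 5. Proof of Theorems 1 and 2.}
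\vskip+0.3cm

The lattices of both kinds from Theorem 1 are obviously admissible and have determinant $\frac12$. Let now $\Gamma$ be any admissible lattice with $\det\Gamma\le\frac12$. We must show that it is of one of these kinds.

We say that a form $\ell$ is {\it integral} if $\ell(\Gamma)\subset\mathbb{Z}$, and {\it half-integral} if $2\ell$ is integral while $\ell$ is not. Consider a feasible form $\ell$ such that
\begin{equation}\label{half}
\ell(\pmb{e})\le1,\qquad\ell(\Gamma)\subset\tfrac12\mathbb{Z}.
\end{equation}
Then $\ell(\Gamma)=\frac j2\mathbb{Z}$ with a positive integer $j$. The lattice $L=\pmb{y}(\Gamma\cap\ker\ell)$ is admissible for $B_4$, so by (\ref{det}) and Proposition 2
$$
\frac12\ge\det\Gamma_\ell=\frac j2\det L\ge\frac j4.
$$
There are two possibilities.

{\bf Case 1}$^0$: $j=2$, that is $\ell$ is integral. Here $\det L=\frac12$ and $L$ is congruent to $\mathfrak{D}$.

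{\bf Case 2}$^0$: $j=1$, that is $\ell$ is half-integral. Take a point $(\frac12,\pmb{v})\in\Gamma_\ell$. By admissibility ${\rm dist}(\pmb{v},L)\ge1$, and Proposition 3 gives $\det L=1$ and $2\pmb{v}\in L$. So $\pmb{y}(\Gamma)=L\cup(L+\pmb{v})$ is a lattice of determinant $\frac12$ admissible for $B_4$, and it is congruent to $\mathfrak{D}$.

In both cases $\det\Gamma_\ell=\frac12$, and (\ref{det}) shows that
\begin{equation}\label{equal}
\det\Gamma=\tfrac12,\qquad\ell(\pmb{e})=1.
\end{equation}
In {\bf case 2}$^0$ a comparison of determinants gives $\Gamma\cap\mathbb{R}\pmb{e}=\mathbb{Z}\pmb{e}$, so $\Gamma$ is of the first kind.

By Lemma 2 and Theorem 3 every extreme point of $\mathcal{F}$ takes values in $\frac12\mathbb{Z}$ on $\Gamma\cap W$. The group $\Gamma\cap W$ is a direct summand of $\Gamma$. Hence every extreme point extends to a feasible form satisfying (\ref{half}), and for $W\ne\mathbb{R}^5$ it does so in more than one way. Now (\ref{equal}) gives $\det\Gamma=\frac12$ and $\kappa=1$. In particular $\Delta(\Pi_4)=\frac12$.

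Suppose that $\Gamma$ is not of the first kind. Then all feasible forms satisfying (\ref{half}) are integral. If $\ell_0$ and $\ell_1$ were two different such forms, we could write $\ell_1-\ell_0=g\varphi$, where $g$ is a positive integer and $\varphi(\Gamma)=\mathbb{Z}$. The form $\ell_0+\varphi/2$ lies between $\ell_0$ and $\ell_1$, so it is feasible and satisfies (\ref{half}). But it is half-integral. Thus there is only one such form $\ell_0$. It follows that $W=\mathbb{R}^5$ and that $\ell_0$ is the only extreme point of $\mathcal{F}$, so $\mathcal{F}=\{\ell_0\}$. Since $\kappa=1$, the form $x$ belongs to $\mathcal{F}$. Hence $x=\ell_0$ falls under {\bf case 1}$^0$, and $\Gamma$ is of the second kind. Theorem 1 is proved.

\vskip+0.3cm
We turn to Theorem 2. The lattices
$$
\Gamma_{\pmb{\theta}}(t)=\left\{\left(\frac qt,\ \left(\frac t2\right)^{1/4}(q\pmb{\theta}-\pmb{p})\right):\ q\in\mathbb{Z},\ \pmb{p}\in\mathbb{Z}^4\right\},
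$$
$$
\Gamma^*_{\pmb{\theta}}(t)=\left\{\left(\frac{t^4}2\,(\langle\pmb{m},\pmb{\theta}\rangle+p),\ -\frac{\pmb{m}}t\right):\ p\in\mathbb{Z},\ \pmb{m}\in\mathbb{Z}^4\right\}
$$
have determinant $\frac12$. By Theorem 1 each of them has a non-zero point in $(1+\varepsilon)\Pi_4$ for every $\varepsilon>0$, and hence in the closure of $\Pi_4$. For $t>2$ such a point has $q\ne0$, respectively $\pmb{m}\ne\pmb{0}$. This gives the inequalities of statement 1). The description of the spectra follows from Proposition 1.

Next we observe that $d(\pmb{\theta})=2$ if and only if $\Gamma_{\pmb{\theta}}(t_\nu)$ tends to a critical lattice for some sequence $t_\nu\to\infty$. Indeed, let $t_\nu\psi_{\pmb{\theta}}(t_\nu)^4\to2$. For each $\varepsilon\in(0,1)$ and all large $\nu$ the lattice $\Gamma_{\pmb{\theta}}(t_\nu)$ is admissible for $(1-\varepsilon)\Pi_4$. By Mahler's compactness theorem a subsequence converges, and the limit is critical. Conversely, if the limit is critical then for large $\nu$ the closure of $(1-\varepsilon)\Pi_4$ contains no non-zero point of $\Gamma_{\pmb{\theta}}(t_\nu)$, so $d(\pmb{\theta})\ge2(1-\varepsilon)^5$. The same argument applies to $d^*(\pmb{\theta})$ and $\Gamma^*_{\pmb{\theta}}(t)$.

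Finally, for a lattice $\Gamma$ with dual $\Gamma^\vee$ we put
$$
\Gamma^\sharp=\{(x,\pmb{y}/\sqrt2):\,(x,\pmb{y})\in\Gamma^\vee\}.
$$
This is a continuous involution on lattices of determinant $\frac12$. Duality interchanges sections and projections, and $\mathfrak{D}^\vee/\sqrt2$ is congruent to $\mathfrak{D}$. So the involution interchanges the two kinds of lattices from Theorem 1 and preserves the set of critical lattices. As $\Gamma_{\pmb{\theta}}(t)^\sharp=\Gamma^*_{\pmb{\theta}}((2t)^{1/4})$, we obtain statement 2).$\Box$

\vskip+0.3cm
{\bf 6. Lattice points on the base.}
\vskip+0.3cm

In Sections 6 and 7 the lattice $\Gamma$ is admissible for $\Pi_4$ and tight. Let $m=\dim W$. We take {\it any} linearly independent points
\begin{equation}\label{base}
\pmb{u}_i=(1,\pmb{y}_i)\in\Gamma,\qquad|\pmb{y}_i|<1,\qquad i=1,\dots,m,
\end{equation}
and consider the finite group
$$
G=(\Gamma\cap W)/(\mathbb{Z}\pmb{u}_1+\dots+\mathbb{Z}\pmb{u}_m).
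$$
We have $x(\Gamma\cap W)=\frac1k\mathbb{Z}$ with a positive integer $k$ which does not depend on the choice of the points (\ref{base}). The form $x$ maps $G$ onto $\frac1k\mathbb{Z}/\mathbb{Z}$, so $k$ divides $|G|$. Theorem 3 asserts that $k\le2$ if $\det\Gamma\le\frac12$.

\vskip+0.3cm
{\bf Lemma 3.} {\it One has $|G|\le7$.}
\vskip+0.3cm

Proof. For $m=1$ the group $G$ is trivial by admissibility. Let $m\ge2$. As $\pmb{e}\in W$, the section $\Pi_4\cap W$ is congruent to $\Pi_{m-1}$, and (\ref{rough}) gives $\det(\Gamma\cap W)>0.47$. Hadamard's inequality for the vectors $(\frac12,\pmb{y}_i)$ shows that the lattice generated by the points (\ref{base}) has determinant less than $2\,(5/4)^{m/2}<3.5$. So $|G|<3.5/0.47<8$.$\Box$
\vskip+0.3cm

The next lemma is our substitute for Watson's inequality.

\vskip+0.3cm
{\bf Lemma 4.} {\it Let $q\ge2$ and $a_1,\dots,a_m$ be integers such that
\begin{equation}\label{class}
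\pmb{z}=\frac{a_1\pmb{u}_1+\dots+a_m\pmb{u}_m}q\in\Gamma.
\end{equation}
Put $A=\sum|a_i|$ and $B=|\sum a_i|$, and suppose that $q$ does not divide $B$. Then either
\begin{equation}\label{alt1}
B<q\qquad\text{and}\qquad3A>4q+B,
\end{equation}
or}
\begin{equation}\label{alt2}
B>q\qquad\text{\it and}\qquad A\ge\min(B+2,\,2q+1).
\end{equation}

Proof. For $B>2q$ we have $A\ge B\ge2q+1$. Let $B<2q$. Changing the sign of $\pmb{z}$ if necessary, we write $\pmb{z}=(B/q,\pmb{y})$. The first coordinate of $\pmb{z}-\pmb{u}_i$ is non-zero and less than $1$ in absolute value. Hence $|\pmb{y}-\pmb{y}_i|\ge1>|\pmb{y}_i|$, and so
$$
2\langle\pmb{y},\pmb{y}_i\rangle<|\pmb{y}|^2,\qquad i=1,\dots,m.
$$
In particular $\pmb{y}\ne\pmb{0}$. We use this inequality for the indices with $a_i>0$, and the inequality $-\langle\pmb{y},\pmb{y}_i\rangle\le|\pmb{y}|$ for the indices with $a_i<0$. The sums of $|a_i|$ over these two sets of indices are $(A+B)/2>0$ and $(A-B)/2$. Thus
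\begin{equation}\label{watson}
q|\pmb{y}|^2=\sum_{i=1}^m a_i\langle\pmb{y},\pmb{y}_i\rangle<\frac{A+B}4\,|\pmb{y}|^2+\frac{A-B}2\,|\pmb{y}|.
\end{equation}
If $B<q$ then $|\pmb{y}|\ge1$ by admissibility, and (\ref{watson}) gives $4q<3A-B$. If $q<B<2q$ then (\ref{watson}) excludes the equality $A=B$. As $A\equiv B\pmod2$, we get $A\ge B+2$.$\Box$

\vskip+0.3cm
{\bf Lemma 5.} {\it Suppose that $k\ge3$. Then $m=5$, $k=3$, and after a renumbering of the points (\ref{base}) one has}
\begin{equation}\label{third}
\frac{\pmb{u}_1+\pmb{u}_2+\pmb{u}_3-\pmb{u}_4-\pmb{u}_5}3\in\Gamma.
\end{equation}

Proof. We represent an element of $G$ of order $q$ by a point (\ref{class}) with $|a_i|\le q/2$. We call the element {\it fractional} if its first coordinate is not an integer, so that Lemma 4 applies. Recall that $m\le5$ and $A\equiv B\pmod2$. Note also that (\ref{alt2}) implies $A\ge q+3$.

For a fractional element of order $2$ the number $A$ is odd, and we may choose the signs of the $a_i$ so that $B=1$. Then (\ref{alt1}) gives $A>3$. So $m=5$ and all five $a_i$ are odd.

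For a fractional element of order $3$ we have $A\le5$, which excludes (\ref{alt2}). From (\ref{alt1}) we get $A=5$ and $B=1$. So $m=5$ and, up to sign and order of the points, the element is (\ref{third}).

By Lemma 3 we have $k\le|G|\le7$, and $|G|=k$ if $k\ge4$. We go through the values of $k$.

Let $k=4$. Then $G$ has a fractional generator of order $4$, whose double is a fractional element of order $2$. So all five $a_i$ of the generator are equal to $\pm1$, and $A=5$. But for $q=4$ Lemma 4 requires $A\ge6$.

Let $k=5$ and let $g$ generate $G$. Each index $i$ contributes at most $1+2$ to the sum of the numbers $A$ for $g$ and $2g$, so this sum is at most $15$. But for $q=5$ each of (\ref{alt1}), (\ref{alt2}) gives $A\ge8$.

Let $k=7$ and let $g$ generate $G$. The sum of the numbers $A$ for $g,2g,3g$ is at most $5\,(1+2+3)=30$. Under (\ref{alt1}) we have $3A>28+B$ with $B\ge1$, and by parity $A\ge11$. Under (\ref{alt2}) we have $A\ge10$, with equality only for $B=8$. The three numbers $B$ are different modulo $7$, so at most one of them equals $8$. Hence the sum is at least $32$, a contradiction.

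Finally let $k=3$ or $k=6$. Then $|G|=3$ or $|G|=6$, and an element $g$ of order $3$ is fractional. This gives $m=5$ and (\ref{third}). Suppose that $|G|=6$, and let $g'$ be the element of order $2$. It has $s\ge2$ non-zero coefficients, because $\pmb{u}_i/2\in\Pi_4$. The element $g+g'$ is fractional of order $6$, and it has $A=s+2(5-s)\le8$. But for $q=6$ Lemma 4 requires $A\ge9$. So $|G|=k=3$.$\Box$

\vskip+0.3cm
{\bf 7. Three layers.}
\vskip+0.3cm

Here we complete the proof of Theorem 3. In view of Lemma 5 it is enough to assume that
\begin{equation}\label{three}
W=\mathbb{R}^5,\qquad x(\Gamma)=\tfrac13\mathbb{Z},
\end{equation}
and to prove that $\det\Gamma>\frac12$.

\vskip+0.3cm
{\bf Lemma 6.} {\it Under (\ref{three}), every point $(1,\pmb{y})\in\Gamma$ satisfies $|\pmb{y}|^2>4-2\sqrt3=0.5358\ldots$}
\vskip+0.3cm

Proof. We may assume that $|\pmb{y}|<1$. Since $\Gamma$ is tight, the point can be included in a system (\ref{base}). We number this system as in Lemma 5 and estimate all five $|\pmb{y}_i|$. Put
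$$
\pmb{p}=\frac{\pmb{y}_1+\pmb{y}_2+\pmb{y}_3}3,\quad
\pmb{r}=\frac{\pmb{y}_4+\pmb{y}_5}2,\quad
\alpha=\frac{|\pmb{y}_1|^2+|\pmb{y}_2|^2+|\pmb{y}_3|^2}3,\quad
\beta=\frac{|\pmb{y}_4|^2+|\pmb{y}_5|^2}2.
$$
The point (\ref{third}) is $\pmb{z}=\left(\frac13,\,\pmb{p}-\frac23\pmb{r}\right)$. It lies outside $\Pi_4$, so $|\pmb{p}|\ge1-\frac23|\pmb{r}|>0$. The points $\pmb{z}-\pmb{u}_i$ lie outside $\Pi_4$ as well, and therefore
$$
1\le\frac13\sum_{i=1}^3\left|\pmb{p}-\pmb{y}_i-\tfrac23\pmb{r}\right|^2=\alpha-|\pmb{p}|^2+\tfrac49|\pmb{r}|^2\le\alpha-1+\tfrac43|\pmb{r}|.
$$
The point $\pmb{u}_4-\pmb{u}_5$ gives $|\pmb{y}_4-\pmb{y}_5|\ge1$. We arrive at the inequalities
$$
\alpha\ge2-\tfrac43|\pmb{r}|,\qquad\beta\ge|\pmb{r}|^2+\tfrac14.
$$
As $\beta<1$, we have $|\pmb{r}|<\sqrt3/2$ and $\alpha>2-2/\sqrt3$. So $|\pmb{y}_i|^2>3\alpha-2>4-2\sqrt3$ for $i=1,2,3$. As $\alpha<1$, we have $|\pmb{r}|>\frac34$ and $\beta>\frac{13}{16}$. So $|\pmb{y}_i|^2>2\beta-1>\frac58$ for $i=4,5$.$\Box$

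\vskip+0.3cm
{\bf Lemma 7.} {\it Under (\ref{three}), suppose that $\Gamma$ contains a point $\pmb{w}=(\frac43,\pmb{\xi})$ with $|\pmb{\xi}|^2<\frac16$. Then $\det\Gamma>\frac12$.}
\vskip+0.3cm

Proof. The point $\pmb{w}$ is primitive, since $\pmb{w}/j\in\Pi_4$ for $j\ge2$. Let $\Lambda\subset\mathbb{R}^4$ be the image of $\Gamma$ under the projection
$$
(x,\pmb{y})\mapsto\pmb{y}-\tfrac34x\pmb{\xi}
$$
along $\pmb{w}$. It is a lattice, and $\det\Gamma=\frac43\det\Lambda$. We choose orthonormal coordinates in $\mathbb{R}^4$ so that $\pmb{\xi}$ lies on the first axis.

A non-zero vector $\pmb{b}=(b_1,\dots,b_4)\in\Lambda$ has a preimage with $x\in\{0,\pm\frac13,\frac23\}$. If $|x|\le\frac13$, then
$$
1\le\left|\pmb{b}+\tfrac34x\pmb{\xi}\right|^2\le|\pmb{b}|^2+\frac{|b_1||\pmb{\xi}|}2+\frac{|\pmb{\xi}|^2}{16}\le|\pmb{b}|^2+\frac{b_1^2}4+\frac{5|\pmb{\xi}|^2}{16}.
$$
If $x=\frac23$, then there is another preimage with $x=-\frac23$. So $|\pmb{b}\pm\pmb{\xi}/2|\ge1$ for both signs, and $|\pmb{b}|^2\ge1-|\pmb{\xi}|^2/4$. In all the cases
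$$
|\pmb{b}|^2+\frac{b_1^2}4>\frac{91}{96}.
$$
We stretch the first axis by the factor $\sqrt5/2$ and apply Proposition 2. This gives $\frac{\sqrt5}2\det\Lambda\ge\frac12\left(\frac{91}{96}\right)^2$, and
$$
\det\Gamma\ge\frac4{3\sqrt5}\left(\frac{91}{96}\right)^2>0.53.\qquad\Box
$$

Now suppose that (\ref{three}) holds and $\det\Gamma\le\frac12$. Then $\sqrt{15/32}\,\det\Gamma<1/\sqrt8=\Delta(B_5)$. So $\Gamma$ has a non-zero point $(x,\pmb{y})$ with $x\ge0$ and
$$
\frac{15}{32}\,x^2+|\pmb{y}|^2<1.
$$
Here $x<\frac53$, and $x\ge1$ by admissibility. If $x=1$ then $|\pmb{y}|^2<\frac{17}{32}=0.53125$, contrary to Lemma 6. If $x=\frac43$ then $|\pmb{y}|^2<\frac16$, contrary to Lemma 7. Theorem 3 is proved.$\Box$

\vskip+0.3cm
{\bf 8. Two layers.}
\vskip+0.3cm

It remains to prove Proposition 3. The method of this section is that of Woods \cite{W2}; we give the details because the case of equality was essential in Section 5.

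Let $\mu(L)$ denote the covering radius of a lattice $L$. Suppose that $L'$ is a primitive sublattice of $L$, and let $L''$ and $\pmb{v}''$ be the orthogonal projections of $L$ and of a point $\pmb{v}$ along the span of $L'$. Choosing first the nearest point of $L''$ and then the nearest point of the corresponding coset of $L'$, we see that
\begin{equation}\label{cover}
{\rm dist}(\pmb{v},L)^2\le{\rm dist}(\pmb{v}'',L'')^2+\mu(L')^2.
\end{equation}

{\bf Lemma 8.} {\it Let $\Lambda$ be admissible for $B_n$, and let $h\ge\frac12$ satisfy $\mu(\Lambda)^2\ge1-h^2$. Then $h\det\Lambda\ge\Delta(B_{n+1})$. If moreover $n=3$ and $h\det\Lambda\le\frac12$, then either $h^2=\frac12$ and $\Lambda$ is congruent to $\mathfrak{F}$, or $h^2=\frac14$ and $\Lambda$ is congruent to $\mathbb{Z}^3$. In both cases $\mu(\Lambda)^2=1-h^2$.}
\vskip+0.3cm

Proof. Let $\pmb{c}$ be a deep hole of $\Lambda$. The lattice generated by $\Lambda\times\{0\}$ and $(\pmb{c},h)$ is admissible for $B_{n+1}$ and has determinant $h\det\Lambda$. Under the additional assumptions it is congruent to $\mathfrak{D}$, and $\Lambda$ is its section of determinant $1/(2h)\le1$. Such sections were listed in Section 2.$\Box$

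\vskip+0.3cm
{\bf Lemma 9.} {\it Let $\Lambda$ be a planar lattice with minimal distance $\sqrt a$ and determinant $\sqrt{ab}$. Then $\mu(\Lambda)^2\le b/2$.}
\vskip+0.3cm

Proof. By (\ref{cover}) we have $\mu(\Lambda)^2\le(a+b)/4$, which is enough for $a\le b$. Otherwise we rescale so that $a=1>b$. If $\mu(\Lambda)^2>b/2$, then Lemma 8 applies with some $h$ such that $\frac14\le h^2<1-\frac b2$. It gives $\frac12\le h^2b<b-\frac{b^2}2\le\frac12$, a contradiction.$\Box$
\vskip+0.3cm

Let $L$ and $\pmb{v}$ be as in Proposition 3. We take a basis $\pmb{b}_1,\dots,\pmb{b}_4$ of $L$ which is reduced in the sense of Korkine and Zolotareff, and denote by $\beta_1,\dots,\beta_4$ the squared lengths of its Gram--Schmidt vectors. So $\sqrt{\beta_i}$ is the minimal distance of the projection of $L$ along $\pmb{b}_1,\dots,\pmb{b}_{i-1}$, and
$$
\beta_1\ge1,\qquad\beta_2\ge\tfrac34\beta_1,\qquad\beta_1\beta_2\beta_3\beta_4\le1.
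$$

{\bf Case 1}$^0$: $\beta_1\beta_2\beta_3\le1$. Let $L'\subset\mathbb{R}^3\times\{0\}$ be generated by $\pmb{b}_1,\pmb{b}_2,\pmb{b}_3$, and put $h=1/(2\det L')\ge\frac12$. We write $\pmb{b}_4=(\pmb{b}',\sqrt{\beta_4})$ and note that $\sqrt{\beta_4}\le2h$. After a translation by a multiple of $\pmb{b}_4$ we have $\pmb{v}=(\pmb{v}',v_4)$ with $0\le v_4<\sqrt{\beta_4}$.

Both points $\pmb{v}$ and $\pmb{b}_4-\pmb{v}$ are at distance $\ge1$ from $L'$. Their last coordinates are non-negative and have sum $\sqrt{\beta_4}\le2h$. One of these coordinates is at most $h$, so $\mu(L')^2\ge1-h^2$. By Lemma 8 the lattice $L'$ is congruent to $\mathfrak{F}$ or $\mathbb{Z}^3$, and $\mu(L')^2=1-h^2$. Hence both last coordinates are at least $h$, and so both are equal to $h$. This gives $\det L=2h\det L'=1$. Moreover $\pmb{v}'$ and $\pmb{b}'-\pmb{v}'$ are deep holes of $L'$, so they lie in the same coset. Therefore $2\pmb{v}-\pmb{b}_4=(2\pmb{v}'-\pmb{b}',0)\in L'$ and $2\pmb{v}\in L$.

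{\bf Case 2}$^0$: $\beta_1\beta_2\beta_3>1$. Then $\beta_4<1$. We show that this case does not occur.

If $\beta_2<1$, we apply Lemma 9 to the lattice $\mathbb{Z}\pmb{b}_1+\mathbb{Z}\pmb{b}_2$ and to the projection of $L$ along it. By (\ref{cover}) we get ${\rm dist}(\pmb{v},L)^2\le(\beta_2+\beta_4)/2<1$, which is false.

If $\beta_2\ge1$, the projection $L''$ of $L$ along $\pmb{b}_1$ is admissible for $B_3$. Put $h=\sqrt{\beta_1}/2\ge\frac12$. Then $h\det L''=\frac12\det L\le\frac12$, and (\ref{cover}) gives $\mu(L'')^2\ge1-h^2$. By Lemma 8 either $L''$ is congruent to $\mathbb{Z}^3$, and then $\beta_4=1$, or $L''$ is congruent to $\mathfrak{F}$ and $h^2=\frac12$, and then $\beta_2=1<\frac32=\frac34\beta_1$. Both conclusions are false, and Proposition 3 is proved.$\Box$

\end{document}
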